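\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPi}{\mathsf{KPi}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\HJ}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\rk}[1]{\lvert #1\rvert_\beta}

\begin{document}

\title{Locating $\beta$-ranks via heights of $\beta$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
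Jeon, Lutz, Pakhomov, and Walsh rank the extensions of $\ATR_0$ by putting $S<_\beta T$ when each $\beta$-model of $T$ contains a coded $\beta$-model of $S$. They show that the ranks have supremum $\omega_1$, and that the ranks of finitely axiomatized theories have supremum $\delta^1_2$. We strengthen both theorems. We prove upper and lower bounds for the rank of an arbitrary theory, and the two bounds agree for every subsystem of second-order arithmetic. Every ordinal below $\delta^1_2$ is the rank of a $\Sigma^1_2$-singleton theory, but the ranks of finitely axiomatized theories have gaps. The first ordinal omitted is the least parameter-free $\Sigma^1_1$-reflecting ordinal. We also show that $<_\beta$ prewellorders the recursively axiomatized theories, and we identify the levels of this prewellordering.
\end{abstract}

\maketitle

\section{Introduction}

A robust way to certify that one theory is stronger than another is to find a well-founded model of the second inside every well-founded model of the first. Jeon, Lutz, Pakhomov, and Walsh \cite{JLPW} turned this idea into an ordinal ranking of theories. Throughout this paper, a \emph{theory} is a set of sentences in the language $\mathcal L_2$ of second-order arithmetic that extends $\ATR_0$ and has a $\beta$-model, that is, a $\Sigma^1_1$-correct $\omega$-model.

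\begin{definition}[\cite{JLPW}]
We write $S<_\beta T$ if each $\beta$-model of $T$ contains a code for a countable $\beta$-model of $S$. This relation is well-founded, and $\rk T$ denotes the rank of $T$ in it.
\end{definition}

Let $\delta^1_n$ be the least ordinal that is not the order type of a $\Delta^1_n$ well-ordering of a set of natural numbers. The main results of \cite{JLPW} are the following.

\begin{theorem}[\cite{JLPW}]\label{thm:old}
The ranks of theories are countable and have supremum $\omega_1$. The ranks of finitely axiomatized theories have supremum $\delta^1_2$, as do the ranks of recursively axiomatized theories and of $\Sigma^1_2$-singleton theories.
\end{theorem}

This theorem does not locate the rank of a given theory, nor does it say which ordinals below $\delta^1_2$ occur. We address both matters using two ordinals attached to a theory.

\begin{definition}
For a set $M$ of reals, let $o(M)$ be the least ordinal that is not the order type of a well-ordering in $M$. The \emph{height} of a theory $T$ is
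\[
h(T)=\min\{o(M)\mid M\text{ is a $\beta$-model of }T\}.
\]
Let $\core(T)$ be the intersection of the $\beta$-models of $T$, and let $c(T)=o(\core(T))$.
\end{definition}

Let $\Adm$ be the class of ordinals above $\omega$ that are admissible or limits of admissibles, and let $\tau_0=\omega_1^{\mathsf{CK}},\tau_1,\dots,\tau_\xi,\dots$ enumerate it. Let $\kappa(\alpha)$ be the least ordinal that is uncountable in $L_\alpha$, or $\alpha$ if there is none.

\begin{theorem}\label{thm:bounds}
For every theory $T$,
\[
\kappa(h(T))\le c(T)\le\tau_{\rk T}\le h(T).
\]
For every countable $\alpha\in\Adm$ there is a theory $T$ with $c(T)=h(T)=\alpha$.
\end{theorem}

This determines the rank whenever $T$ has a least $\beta$-model, and whenever $L_{h(T)}$ has no uncountable ordinal. In \cite[\S8]{JLPW}, ranks were computed for several particular systems and for a class of extensions of $\KPi$.

For effectively axiomatized theories, the relevant ordinals are the following.

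\begin{definition}
An ordinal is \emph{describable} if it is the least order type of a well-ordering in some lightface $\Sigma^1_1$ set of linear orders.
\end{definition}

For countable $\alpha\in\Adm$, this says that some parameter-free $\Sigma^1_1$ sentence holds over $L_\alpha$ and over no earlier level. In other words, $\alpha$ is not \emph{parameter-free $\Sigma^1_1$-reflecting}.

\begin{theorem}\label{thm:order}
If $S$ and $T$ have recursive, or just $\Pi^1_1$, sets of axioms, then $S<_\beta T$ if and only if $h(S)<h(T)$. The heights of such theories are exactly the describable members of $\Adm$, and each of these is the height of a finitely axiomatized theory.
\end{theorem}

Ranks are more delicate than heights, since the rank of $T$ takes into account all theories below $T$, however complicated. Let $\alpha^+$ be the next admissible ordinal after $\alpha$. Call $\alpha\in\Adm$ \emph{collapsing} if $\alpha$ is countable in $L_{\alpha^+}$. The \emph{block} of a collapsing ordinal $\alpha$ is the interval of all $\xi$ such that $\alpha$ is the least collapsing ordinal $\ge\tau_\xi$. Every ordinal below $\delta^1_2$ lies in exactly one block. Let $\beta_0$ be the least ordinal with $L_{\beta_0}\vDash\ZF^-$. Every member of $\Adm$ below $\beta_0$ is collapsing, so in this range the blocks are single points.

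\begin{theorem}\label{thm:spectrum}
Let $\alpha=\tau_\xi$ be collapsing. The following are equivalent:
\begin{enumerate}
\item $\xi$ is the rank of a finitely axiomatized theory.
\item Some member of the block of $\alpha$ is the rank of a $\Pi^1_1$ theory.
\item $\alpha$ is describable.
\end{enumerate}
The least ordinal that is not the rank of a finitely axiomatized theory is the least ordinal $\rho$ that is not describable. The same holds for recursively axiomatized theories, and $\rho<\beta_0<\delta^1_2$.
\end{theorem}

Thus we determine exactly which blocks contain the rank of a finitely axiomatized theory. When such a block has more than one point, we show that its last point is a rank of this kind, but we do not determine in general which of its other points are. We will see in \S\ref{sec:specific} that the first point can be.

The gaps disappear for more complicated axiomatizations. Note that the $\Sigma^1_2$-singletons are the $\Delta^1_2$ reals.

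\begin{theorem}\label{thm:projective}
For $n\ge2$, the ranks of $\Delta^1_n$ theories are exactly the ordinals below $\delta^1_n$. The ranks of $\Pi^1_2$ theories are exactly the ordinals below $\delta^1_2$. The ranks of $\Sigma^1_2$ theories have supremum $\delta^1_2(C)>\delta^1_2$, where $C\subseteq\omega$ is a complete $\Sigma^1_2$ set.
\end{theorem}

Two earlier results are close to ours. Lutz and Walsh \cite{LW} computed the rank of a real $X$ in the relation $\HJ^Y\le_hX$ from $\omega_1^X$, and our induction for the lower bound follows theirs. Aguilera and Pakhomov \cite{AP} showed that a member of $\Adm$ is the $\Pi^1_2$-soundness ordinal of an r.e.\ extension of $\ACA_0$ if and only if it is not parameter-free $\Sigma^1_1$-reflecting. So the class of ordinals in Theorem~\ref{thm:order} is due to them, for a different invariant. Our main new tool is Theorem~\ref{thm:interpret}, which lets a $\beta$-model of prescribed height interpret a much taller one without parameters. We combine it with the coding by constructibility degrees from \cite[\S5]{JLPW}, which by itself gives no control over heights.

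\section{Preliminaries}

We work in $\mathsf{ZFC}$ and identify an $\omega$-model with its set of reals. A \emph{code} for $\alpha$ is a well-ordering $W$ of a subset of $\omega$ whose order type $\ot(W)$ is $\alpha$. We write $X'$ for the Turing jump, $\HJ^X$ for the hyperjump, and $\le_h$ for hyperarithmetical reducibility.

Every $\beta$-model satisfies $\ATR_0$ and is closed under $\oplus$ and $\le_h$. The $\beta$-models of $\PCA$ are the nonempty sets of reals closed under $\oplus$, $\le_T$, and hyperjump \cite[\S\S VII.1--2]{Simpson}. If a nonempty set $M$ is closed under $\le_T$, then $o(M)=\sup\{\omega_1^X\mid X\in M\}$. Hence $h(T)$ and $c(T)$ belong to $\Adm$. Both are countable by the L\"owenheim--Skolem theorem.

We use the following standard facts about admissible sets and constructibility; see \cite{Barwise,Devlin,Sacks90} for background.

\begin{lemma}\label{lem:facts}
\leavevmode
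\begin{enumerate}
\item\label{f:copy} If $W$ is a code for $\gamma>\omega$, then $L_\gamma[X]$ has a copy on $\omega$ which, together with its satisfaction relation, is hyperarithmetical in $X\oplus W$. The reals of $L_{\omega_1^X}[X]$ are those hyperarithmetical in $X$.
\item\label{f:first} Let $\lambda$ be the least limit ordinal above $\omega$ such that $L_\lambda[X]$ satisfies a given sentence about $X$. Then every element of $L_\lambda[X]$ is definable there from $X$, and $L_\lambda[X]$ is countable in $L_{\lambda+\omega}[X]$.
\item\label{f:kappa} If $\alpha\in\Adm$ and $\kappa=\kappa(\alpha)<\alpha$, then $L_\kappa\prec_{\Sigma_1}L_\alpha$, every real of $L_\alpha$ is in $L_\kappa$, and $L_\kappa\vDash\ZF^-$. If $L_\lambda\vDash\ZF^-$, then $\lambda$ is a limit of admissibles and $\tau_\lambda=\lambda$.
\item\label{f:ville} If $\gamma$ is in the well-founded part of an $\omega$-model of $\KP+(V=L)$, then $L_{\gamma^+}$ is an initial segment of that model.
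\item\label{f:rank} A tree in an admissible set is well-founded if and only if it has a rank function in that set.
\item\label{f:force} If $L_\gamma$ is admissible, $\mathbb P\in L_\gamma$, and a filter $g\subseteq\mathbb P$ meets every dense set definable over $L_\gamma$, then $L_\gamma[g]$ is admissible.
\end{enumerate}
\end{lemma}

By \eqref{f:copy}, a $\beta$-model $M$ containing $X$ contains every real of $L_{o(M)}[X]$. In particular, $\core(T)$ contains every real of $L_{h(T)}$, and so
\begin{equation}\label{eq:easy}
\kappa(h(T))\le c(T)\le h(T).
\end{equation}

We also need four results from recursion theory, stated in relativized form where appropriate.

\begin{theorem}\label{thm:cited}
\leavevmode
\begin{enumerate}
\item\label{c:gandy} \textup{(Gandy; see \cite[\S III.1]{Sacks90})} Every nonempty $\Sigma^1_1(X)$ set of reals has a member $Y\le_T\HJ^X$ with $\omega_1^{X\oplus Y}=\omega_1^X$.
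\item\label{c:sacks} \textup{(Sacks \cite{Sacks76}; for this form see \cite[Theorem 5.2]{LW})} If $W$ is a code for an admissible $\alpha>\omega$, then $\omega_1^G=\alpha$ for some $G\le_hW$.
\item\label{c:generic} \textup{(Greenberg--Monin \cite{GM})} If $Y$ meets or avoids every $\Sigma^1_1(X)$ set of binary strings, then $\omega_1^{X\oplus Y}=\omega_1^X$. In particular, this holds if $Y$ is $1$-generic relative to $\HJ^X$.
\item\label{c:friedberg} \textup{(Friedberg's construction \cite{Friedberg})} For all reals $A$ and $Z$, there is a real $Y$ that is $1$-generic relative to $A$ and satisfies $Y\oplus A'\equiv_TZ\oplus A'$.
\end{enumerate}
\end{theorem}

\section{Heights bound ranks from above}

Being a $\beta$-model is a $\Pi^1_1$ property, but it becomes $\Sigma^1_1$ once a bound on the height is supplied. Say that a linear order $W$ \emph{bounds} an $\omega$-model $N$ if every linear order that $N$ believes to be a well-ordering embeds into a proper initial segment of $W$.

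\begin{lemma}\label{lem:bounding}
Let $S$ be a $\Pi^1_1(Z)$ theory. The relation ``$N$ is a coded $\omega$-model of $S$ and $W$ bounds $N$'' is $\Sigma^1_1(Z)$. When $W$ is a well-ordering, it holds if and only if $N$ is a coded $\beta$-model of $S$ with $o(N)\le\ot(W)$.
\end{lemma}
\begin{proof}
The relation asserts that there are a sequence of embeddings and a satisfaction relation for $N$, and that every sentence is either outside $S$ or true in $N$. This is $\Sigma^1_1(Z)$. If a well-ordering bounds $N$, then $N$ is correct about well-orderings. Since $\ACA_0$ reduces $\Pi^1_1$ statements to statements of well-orderedness, $N$ is a $\beta$-model. The rest follows from the definition of $o(N)$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $S<_\beta T$, then $h(S)<h(T)$. The converse holds if $S$ is $\Pi^1_1(Z)$ for some $Z\in\core(T)$.
\end{lemma}
\begin{proof}
Suppose that a $\beta$-model $N$ is coded in a $\beta$-model $M$. The ordered sum of all the well-orderings in $N$ is arithmetical in the code, so $o(N)<o(M)$. Taking $M\vDash T$ with $o(M)=h(T)$ gives the first claim.

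Suppose that $h(S)<h(T)$, and let $M$ be any $\beta$-model of $T$. Then $M$ contains $Z$ and a code $W$ for $h(S)$. The statement that $W$ bounds some coded $\omega$-model of $S$ is true and $\Sigma^1_1(Z\oplus W)$. So it has a witness in $M$, and this witness is a coded $\beta$-model of $S$.
\end{proof}

\begin{corollary}\label{cor:upper}
For every theory $T$, $\tau_{\rk T}\le h(T)$.
\end{corollary}
\begin{proof}
Write $h(T)=\tau_{i(T)}$. The map $i$ is strictly increasing along $<_\beta$, so it dominates the rank function.
\end{proof}

\section{Short \texorpdfstring{$\beta$}{beta}-models can interpret tall ones}

In this section we build $\beta$-models that have a prescribed height and carry prescribed information. The information is held in subsets of $\omega$ that are definable over the model but need not belong to it.

\begin{definition}
For $\alpha>\omega$ and a real $X$, let $K_\alpha(X)$ be the set of $\Sigma_1$ sentences, with a name for $X$, that hold in $L_\alpha[X]$.
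\end{definition}

\begin{lemma}\label{lem:K}
There is an $\mathcal L_2$ formula that defines $K_{o(N)}(X)$ from $X$ in every $\beta$-model $N$ containing $X$. Moreover, for countable $\alpha\in\Adm$:
\begin{enumerate}
\item\label{k:hyp} $K_\alpha(X)\le_hX\oplus W$ for every code $W$ for $\alpha$.
\item\label{k:mono} $Y\oplus K_\alpha(X)\le_TK_\alpha(X\oplus Y)$.
\item\label{k:O} If $\omega_1^X\le\alpha$, then $\HJ^X\le_TK_\alpha(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula says of a $\Sigma_1$ sentence that it holds in a copy of the $L[X]$-hierarchy built along some well-ordering longer than $\omega$. It is correct by Lemma~\ref{lem:facts}\eqref{f:copy}, which also gives \eqref{k:hyp}. For \eqref{k:mono}, note that $L_\alpha[X]$ is $\Sigma_1$-definable over $L_\alpha[X\oplus Y]$. For \eqref{k:O}, an $X$-recursive linear order is well-founded if and only if $L_\alpha[X]$ contains an isomorphism between it and an ordinal.
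\end{proof}

\begin{definition}
For a $\beta$-model $N$, let
\[
N^*=\{Z\mid Z\le_TK_{o(N)}(X)'\text{ for some }X\in N\}.
\]
\end{definition}

A member of $N^*$ is named by a real $X\in N$ and an index for a total Turing reduction. By Lemma~\ref{lem:K}, the class of names and the membership relation are definable in $N$. So there is a recursive translation into $\mathcal L_2$ of formulas that quantify over both $N$ and $N^*$. It uses no parameters and is correct in every $\beta$-model $N$. We use it without further comment.

To fix the height of $N$, we build it from reals of the following kind.

\begin{definition}
Let $\alpha\in\Adm$ be countable. A real $X$ \emph{spans} $\alpha$ if either
\begin{enumerate}
\item $\alpha$ is admissible and $\omega_1^X=\alpha$, or
\item $\alpha$ is inadmissible, $\alpha$ is a limit of $X$-admissible ordinals, and $K_\gamma(X)\ne K_\alpha(X)$ whenever $\omega<\gamma<\alpha$.
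\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:span}
Suppose that $X$ spans $\alpha$. Then the ordinals with a code in $L_\alpha[X]$ are exactly those below $\alpha$. If $\alpha$ is inadmissible, then the reals of $L_\alpha[X]$ are closed under hyperjump, and each of them is recursive in $K_\alpha(X)$.
\end{lemma}
\begin{proof}
The admissible case is clear, so let $\alpha$ be inadmissible. Since $\alpha$ is a limit of $X$-admissibles, every real $U\in L_\alpha[X]$ satisfies $\omega_1^U<\alpha$ and $\HJ^U\in L_\alpha[X]$.

There are cofinally many $\lambda<\alpha$ such that $L_\lambda[X]$ is the first limit level above $\omega$ to satisfy some sentence $\varphi$. By Lemma~\ref{lem:facts}\eqref{f:first}, such a $\lambda$ is countable in $L_\alpha[X]$, and each real $U\in L_\lambda[X]$ is defined there from $X$ by a formula $\psi(n)$. Then $n\in U$ if and only if $K_\alpha(X)$ contains the sentence ``there is a first limit level above $\omega$ satisfying $\varphi$, and it satisfies $\psi(n)$.''
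\end{proof}

\begin{lemma}\label{lem:spanexists}
If $W$ is a code for $\alpha\in\Adm$, then some $G\le_hW$ spans $\alpha$.
\end{lemma}
\begin{proof}
If $\alpha$ is admissible, this is Theorem~\ref{thm:cited}\eqref{c:sacks}. Otherwise $\alpha$ is a limit of admissibles and $\Delta_0$-Collection fails in $L_\alpha$. Fix $a,p\in L_\alpha$ and a bounded formula $\psi$ such that
\[
L_\alpha\vDash\forall x\in a\,\exists y\,\psi(x,y,p),
\]
but no earlier level contains witnesses for all $x\in a$. Fix $\lambda$ with $\omega<\lambda<\alpha$ and $a,p\in L_\lambda$.

Let $g\colon\omega\to L_\lambda$ be a bijection that is generic over $L_\alpha$ for the poset of finite injections, and let $G=\{\langle m,n\rangle\mid g(m)\in g(n)\}$. By building $g$ in the copy of $L_\alpha$ given by Lemma~\ref{lem:facts}\eqref{f:copy}, we arrange that $G\le_hW$. By Lemma~\ref{lem:facts}\eqref{f:force}, every admissible $\gamma$ with $\lambda<\gamma<\alpha$ is $G$-admissible. The function $g$ is the transitive collapse of $G$, so it belongs to $L_\gamma[G]$ for each such $\gamma$.

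Let $p=g(n)$. For each $m$ with $g(m)\in a$, the set $K_\alpha(G)$ contains the sentence
\[
\text{``$G$ has a collapsing function $f$, and $\psi(f(m),y,f(n))$ for some $y\in L$.''}
\]
If all these sentences belonged to $K_\gamma(G)$ for some admissible $\gamma$ with $\lambda<\gamma<\alpha$, then $L_\gamma$ would contain witnesses for all $x\in a$. Hence $G$ spans $\alpha$.
\end{proof}

The next lemma is a jump inversion theorem for $K_\alpha$.

\begin{lemma}\label{lem:invert}
Suppose that $X$ spans $\alpha$, and let $Z$ be any real. There is $Y\le_TZ\oplus K_\alpha(X)'$ such that $X\oplus Y$ spans $\alpha$ and $Z\le_TK_\alpha(X\oplus Y)'$.
\end{lemma}
\begin{proof}
Let $A=K_\alpha(X)$, and take $Y$ from Theorem~\ref{thm:cited}\eqref{c:friedberg}. By Lemma~\ref{lem:K}\eqref{k:mono},
\[
Z\le_TY\oplus A'\le_TK_\alpha(X\oplus Y)'.
\]
If $\alpha$ is admissible, then $\HJ^X\le_TA$, so $\omega_1^{X\oplus Y}=\alpha$ by Theorem~\ref{thm:cited}\eqref{c:generic}.

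Suppose that $\alpha$ is inadmissible, and let $\gamma<\alpha$. By Lemma~\ref{lem:span}, there is a code $U\in L_\alpha[X]$ for $\gamma$, and $\HJ^{X\oplus U}\le_TA$. By Theorem~\ref{thm:cited}\eqref{c:generic},
\[
\gamma<\omega_1^{X\oplus U\oplus Y}=\omega_1^{X\oplus U}<\alpha.
\]
So $\alpha$ is a limit of $(X\oplus Y)$-admissibles. If $\delta<\alpha$ is one of these and $\varphi\in K_\alpha(X)\setminus K_\delta(X)$, then the relativization of $\varphi$ to $L[X]$ belongs to $K_\alpha(X\oplus Y)\setminus K_\delta(X\oplus Y)$. Thus $X\oplus Y$ spans $\alpha$.
\end{proof}

\begin{theorem}\label{thm:interpret}
Suppose that $G$ spans $\alpha$, and let $I$ be a countable $\beta$-model of $\PCA$ containing $G$ and a code for $\alpha$. Then there is a $\beta$-model $N\subseteq I$ such that $G\in N$, $o(N)=\alpha$, and $N^*=I$.
\end{theorem}
\begin{proof}
If $X\in I$, then $I$ contains $K_\alpha(X)'$ and every real of $L_\alpha[X]$, since these are hyperarithmetical in $X$ and a code for $\alpha$. Enumerate $I$ as $\{Z_k\mid k<\omega\}$. We build reals $X_0=G$ and $X_{s+1}=X_s\oplus Y_s$, each of which belongs to $I$ and spans $\alpha$.

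At stage $s=2k$, apply Lemma~\ref{lem:invert} to $X_s$ and $Z_k$. This gives $Y_s\in I$ with $Z_k\le_TK_\alpha(X_{s+1})'$.

At an odd stage $s$, put $Y_s=\varnothing$ if $\alpha$ is inadmissible. If $\alpha$ is admissible, we attend to one nonempty set that is $\Sigma^1_1(X_j)$ for some $j\le s$, with bookkeeping arranged so that every such set is eventually attended to. The set is $\Sigma^1_1(X_s)$, so by Theorem~\ref{thm:cited}\eqref{c:gandy} it has a member $Y_s\le_T\HJ^{X_s}$ with $\omega_1^{X_s\oplus Y_s}=\alpha$. Again $Y_s\in I$.

Let $N$ be the set of reals in the increasing union $\bigcup_sL_\alpha[X_s]$. Then $G\in N\subseteq I$, and $o(N)=\alpha$ by Lemma~\ref{lem:span}. If $\alpha$ is inadmissible, then $N$ is closed under $\oplus$, $\le_T$, and hyperjump, so it is a $\beta$-model. If $\alpha$ is admissible, then each member of $N$ is hyperarithmetical in some $X_j$. So every nonempty $\Sigma^1_1$ set with parameters from $N$ was attended to at an odd stage, and $N$ is again a $\beta$-model. Finally, $N^*\subseteq I$ because $N\subseteq I$, and $I\subseteq N^*$ by the even stages.
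\end{proof}

\section{Cores bound ranks from below}

In this section we prove Theorem~\ref{thm:bounds}. We need theories of a given height all of whose $\beta$-models contain a given real. As in \cite[\S5]{JLPW}, we begin with the following theorem.

\begin{theorem}[{Groszek \cite[Corollary 14]{Groszek}; see also \cite[\S5]{JLPW}}]\label{thm:groszek}
Assume $V=L[Z]$ for a real $Z$, and let $A\subseteq\omega_1$. In some $\omega_1$-preserving generic extension, the constructibility degrees of reals above that of $Z$ consist of an increasing sequence $\langle d_\gamma\mid\gamma<\omega_1\rangle$ and, for each $\gamma\in A$, two incomparable degrees $a_\gamma,b_\gamma$ strictly between $d_\gamma$ and $d_{\gamma+1}$.
\end{theorem}

The next lemma is a variant of the real encoding theorem of \cite[\S5]{JLPW}.

\begin{lemma}\label{lem:define}
There is an $\mathcal L_2$ formula $\theta(n)$ such that every real $Z$ belongs to a countable $\beta$-model of $\PCA$ in which $\theta$ defines $Z$.
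\end{lemma}
\begin{proof}
Let $\theta(n)$ say that above every constructibility degree there are degrees $u,u',v,v'$ such that $u$ is incomparable with $u'$, $v$ is incomparable with $v'$, $u<v$, and exactly $n+1$ degrees lie strictly between $u$ and $v$. Apply Theorem~\ref{thm:groszek} in $L[Z]$ to
\[
A=\{\omega^2\cdot\eta+\omega\cdot n,\ \ \omega^2\cdot\eta+\omega\cdot n+n+1\mid\eta<\omega_1,\ n\in Z\}.
\]
In the extension, every degree lies below its join with the degree of $Z$, and hence below some $d_\gamma$. So $\theta(n)$ holds for $n\in Z$. Conversely, suppose that $\theta(n)$ holds, and take witnesses above the degree of $Z$. Then $u\in\{a_\gamma,b_\gamma\}$ and $v\in\{a_\delta,b_\delta\}$ for some $\gamma<\delta$ in $A$ at finite distance. Thus $\delta=\gamma+m+1$ for some $m\in Z$. The degrees between $u$ and $v$ are $d_{\gamma+1},\dots,d_\delta$, so $n=m$.

A countable elementary submodel of the reals of the extension that contains $Z$ is a model of the required kind. The existence of such a model is a $\Sigma^1_2(Z)$ statement. By Shoenfield absoluteness it holds in $L[Z]$, and hence in $V$.
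\end{proof}

\begin{proposition}\label{prop:realize}
If $W$ is a code for $\alpha\in\Adm$, then there is a theory $S\le_hW$ with $c(S)=h(S)=\alpha$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:spanexists}, some $G\le_hW$ spans $\alpha$. Let $I$ be given by Lemma~\ref{lem:define} for $Z=G\oplus W$. Let $\chi(n)$ be the $\mathcal L_2$ formula which says, in any $\beta$-model $N$, that $N^*\vDash\theta(2n)$. Let $S$ consist of $\ATR_0$ and the following axioms:
\begin{enumerate}
\item $\chi(n)$ for each $n\in G$, and $\lnot\chi(n)$ for each $n\notin G$.
\item For each $\varphi\in K_\alpha(G)$, the sentence saying that $X=\{n\mid\chi(n)\}$ exists and that $\varphi\in K_{o(N)}(X)$.
\end{enumerate}
Then $S\le_hW$ by Lemma~\ref{lem:K}\eqref{k:hyp}. The model given by Theorem~\ref{thm:interpret} satisfies $S$, so $h(S)\le\alpha$.

Let $M$ be any $\beta$-model of $S$. Then $G\in M$ and $K_\alpha(G)\subseteq K_{o(M)}(G)$. Since $G$ spans $\alpha$, it follows that $o(M)\ge\alpha$. So $M$ contains every real of $L_\alpha[G]$. By Lemma~\ref{lem:span}, $c(S)\ge\alpha$.
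\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By \eqref{eq:easy}, Corollary~\ref{cor:upper}, and Proposition~\ref{prop:realize}, it remains to prove $c(T)\le\tau_{\rk T}$. Since $c(T)\in\Adm$, it suffices to show by induction on $\xi$ that, for every $T$, $\tau_\xi\le c(T)$ implies $\xi\le\rk T$.

Suppose that $\tau_\xi\le c(T)$, and let $\zeta<\xi$. Then $\core(T)$ contains a code $W$ for $\tau_\zeta$. Take $S\le_hW$ with $c(S)=h(S)=\tau_\zeta$. We have $S\in\core(T)$ and $h(S)<h(T)$, so $S<_\beta T$ by Lemma~\ref{lem:compare}. By the inductive hypothesis, $\zeta\le\rk S<\rk T$. As $\zeta<\xi$ was arbitrary, $\xi\le\rk T$.
\end{proof}

\begin{corollary}\label{cor:exact}
We have $\tau_{\rk T}=h(T)$ if $T$ has a least $\beta$-model, or if $L_{h(T)}$ has no uncountable ordinal. The latter holds whenever $h(T)\le\beta_0$, and in particular whenever $T$ is a subsystem of full second-order arithmetic.
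\end{corollary}
\begin{proof}
In both cases $c(T)=h(T)$. For the last sentence, use Lemma~\ref{lem:facts}\eqref{f:kappa} and the fact that the reals of $L_{\beta_0}$ form a $\beta$-model of second-order arithmetic.
\end{proof}

\section{Ranks for finitely axiomatized theories}

In this section we prove Theorems~\ref{thm:order} and~\ref{thm:spectrum}. Half of the description of heights is immediate.

\begin{lemma}\label{lem:necessary}
If $T$ is a $\Pi^1_1$ theory, then $h(T)$ is describable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounding}, the linear orders that bound some coded $\omega$-model of $T$ form a $\Sigma^1_1$ set, and the least order type of a well-ordering in this set is $h(T)$.
\end{proof}

For the converse, we use $N^*$ to express a $\Sigma^1_1$ property of $o(N)$ by a single sentence. To control the core as well, we need a real that can be recovered from $o(N)$ in a $\Sigma^1_1$ way. For collapsing $\alpha$, let $W_\alpha$ be the $<_L$-least code for $\alpha$. Then $W_\alpha\in L_{\alpha^+}$, so $\omega_1^{W_\alpha}=\alpha^+$, and the reals of $L_{\alpha^+}$ are exactly those hyperarithmetical in $W_\alpha$.

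\begin{lemma}\label{lem:canonical}
Let $\alpha$ be collapsing and describable, and let $G$ be a real in $L_{\alpha^+}$. There is a $\Sigma^1_1$ set $P$ of pairs $(W,X)$, with $W$ a linear order, such that:
\begin{enumerate}
\item $(W,G)\in P$ for some code $W$ for $\alpha$.
\item If $(W,X)\in P$ and $W$ is a well-ordering, then either $\ot(W)=\alpha$ and $X=G$, or $\ot(W)\ge\alpha^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ witness that $\alpha$ is describable. Fix $\Sigma^1_1$ formulas $\varphi^+$ and $\varphi^-$ that define $G$ and its complement from $W_\alpha$. Put $(W,X)\in P$ if $W\in B$ and there are a countable $\omega$-model $\fA$ of $\KP+(V=L)$, an ordinal $a$ of $\fA$, and a real $U$ of $\fA$ such that:
\begin{itemize}
\item The predecessors of $a$ are isomorphic to $W$.
\item $\fA\vDash$ ``$a\in\Adm$ and $U$ is the $<_L$-least relation on a subset of $\omega$ that is isomorphic to $a$.''
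\item $\varphi^+(n,U)$ holds for all $n\in X$, and $\varphi^-(n,U)$ holds for all $n\notin X$.
\end{itemize}
This set is $\Sigma^1_1$, and $\fA=L_{\alpha^+}$ witnesses (1).

For (2), let $\gamma=\ot(W)$. By Lemma~\ref{lem:facts}\eqref{f:ville}, $L_{\gamma^+}$ is an initial segment of $\fA$, so $\gamma\in\Adm$. Also $\gamma\ge\alpha$, since $W\in B$. Hence $\gamma=\alpha$ or $\gamma\ge\alpha^+$. If $\gamma=\alpha$, then this initial segment contains $W_\alpha$ and its isomorphism with $\alpha$. So $U=W_\alpha$, and therefore $X=G$.
\end{proof}

\begin{proposition}\label{prop:finite}
Every describable $\alpha\in\Adm$ is the height of a finitely axiomatized theory $T$. If $\alpha$ is also collapsing, then $T$ can be chosen with $c(T)=\alpha$.
\end{proposition}
\begin{proof}
If $\alpha$ is collapsing, let $G\le_hW_\alpha$ span $\alpha$, and take $P$ from Lemma~\ref{lem:canonical}. Otherwise, let $G$ be any real spanning $\alpha$, and let $P=\{(W,X)\mid W\in B\}$, where $B$ witnesses that $\alpha$ is describable. Write $(W,X)\in P$ as $\exists U\,\pi(W,X,U)$ with $\pi$ arithmetical. Let $T$ be the finitely axiomatizable theory $\ATR_0$ together with the sentence that says the following of a $\beta$-model $N$:
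\begin{quote}
There are $X\in N$ and $W,U\in N^*$ such that $\pi(W,X,U)$ holds and, for each $a$ in the field of $W$, some map in $N^*$ embeds the $W$-predecessors of $a$ into a well-ordering that belongs to $N$.
\end{quote}

Choose a code $W$ for $\alpha$ and a real $U$ with $\pi(W,G,U)$. Let $I$ be a countable $\beta$-model of $\PCA$ containing $G$, $W$, and $U$, and take $N$ from Theorem~\ref{thm:interpret}. Each proper initial segment of $W$ is isomorphic to a well-ordering in $N$, and the isomorphism belongs to $I=N^*$. So $N\vDash T$, and $h(T)\le\alpha$.

Now let $M$ be any $\beta$-model of $T$, with witnesses $X,W,U$. Since $M$ is correct about its own well-orderings, $W$ is a well-ordering and $\ot(W)\le o(M)$. Since $(W,X)\in P$, we have $\alpha\le\ot(W)$. Hence $h(T)=\alpha$.

Suppose that $\alpha$ is collapsing. If $o(M)=\alpha$, then $\ot(W)=\alpha$, so $G=X\in M$. If $o(M)>\alpha$, then $o(M)\ge\alpha^+$, so $M$ contains every real of $L_{\alpha^+}$, including $G$. In either case $M$ contains every real of $L_\alpha[G]$. By Lemma~\ref{lem:span}, $c(T)=\alpha$.
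\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Combine Lemma~\ref{lem:compare}, Lemma~\ref{lem:necessary}, and Proposition~\ref{prop:finite}.
\end{proof}

To pass from heights to ranks, we must deal with describable ordinals that are not collapsing. Let $B$ be a $\Sigma^1_1(Z)$ set of linear orders. Let $R_\gamma(B)$ be the Shoenfield tree of attempts to build a linear order $W$, a witness to $W\in B$, and an order-preserving map from $W$ into $\gamma$. This tree is primitive recursive, uniformly in $\omega$, $\gamma$, $Z$, and an index for $B$. It is ill-founded if and only if $B$ contains a well-ordering of order type at most $\gamma$.

\begin{lemma}\label{lem:next}
If $\alpha\in\Adm$ is describable, then $\alpha^+$ is describable and collapsing.
\end{lemma}
\begin{proof}
Let $B$ witness that $\alpha$ is describable. For limit levels of $L$, admissibility is expressed by a single sentence. By Lemma~\ref{lem:facts}\eqref{f:rank}, $L_{\alpha^+}$ is the first limit level above $\omega$ satisfying ``$\KP$ holds and some $R_\gamma(B)$ has no rank function.'' So $\alpha^+$ is collapsing by Lemma~\ref{lem:facts}\eqref{f:first}. To see that it is describable, take the $\Sigma^1_1$ set of linear orders along which there is a copy of the $L$-hierarchy satisfying this sentence, Infinity, and ``there is no largest ordinal.''
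\end{proof}

By Theorem~\ref{thm:old} and Corollary~\ref{cor:upper}, every $\tau_\xi$ with $\xi<\delta^1_2$ lies below the height of a finitely axiomatized theory. So Lemmas~\ref{lem:necessary} and~\ref{lem:next} show that every $\xi<\delta^1_2$ belongs to a block.

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:spectrum}]
Clearly (1) implies (2). By Proposition~\ref{prop:finite} and Theorem~\ref{thm:bounds}, (3) implies (1).

Assume (2). Let $T$ be a $\Pi^1_1$ theory such that $\alpha$ is the least collapsing ordinal $\ge\tau_{\rk T}$. If $\alpha<h(T)$, then $\alpha^+\le h(T)$, so $\alpha$ is countable in $L_{h(T)}$. Theorem~\ref{thm:bounds} then gives $\alpha<\kappa(h(T))\le\tau_{\rk T}$, a contradiction. Hence
\[
\tau_{\rk T}\le h(T)\le\alpha.
\]
By Lemmas~\ref{lem:necessary} and~\ref{lem:next}, both $h(T)$ and $h(T)^+$ are describable, and $h(T)^+$ is collapsing. So $\alpha$ is one of these two ordinals, and (3) holds.
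\end{proof}

\subsection{Gaps in the ranks}

We now locate the first gap and show that long gaps occur cofinally in $\delta^1_2$.

\begin{lemma}\label{lem:bounded}
If $L_\lambda\vDash\ZF^-$, then the describable ordinals below $\lambda$ are bounded in $\lambda$.
\end{lemma}
\begin{proof}
Consider the partial map that sends an index for a $\Sigma^1_1$ set $B$ to the least $\gamma<\lambda$ such that $R_\gamma(B)$ is ill-founded. By Lemma~\ref{lem:facts}\eqref{f:rank}, it is definable over $L_\lambda$. Its range is bounded by Replacement.
\end{proof}

Every $\alpha\in\Adm$ below $\beta_0$ is collapsing. Otherwise $\kappa(\alpha^+)\le\alpha$, and $L_{\kappa(\alpha^+)}$ would satisfy $\ZF^-$ by Lemma~\ref{lem:facts}\eqref{f:kappa}.

\begin{lemma}\label{lem:rho}
Let $\rho$ be the least ordinal that is not describable. Then $\tau_\rho=\rho<\beta_0$.
\end{lemma}
\begin{proof}
We have $\rho<\beta_0$ by Lemma~\ref{lem:bounded}. Recursive ordinals are describable, so $\rho\ge\tau_0$.

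Suppose that $\rho\notin\Adm$. Since $\Adm$ is closed, $\alpha<\rho<\alpha^+$ for some $\alpha\in\Adm$. This $\alpha$ is describable and collapsing. As $\omega_1^{W_\alpha}=\alpha^+$, there is a code $G\in L_{\alpha^+}$ for $\rho$. Take $P$ from Lemma~\ref{lem:canonical}, and consider the $\Sigma^1_1$ set
\[
\{X\mid X\text{ is a linear order, and some $W$ with $(W,X)\in P$ embeds into }X\}.
\]
It contains $G$, and every other well-ordering in it has order type at least $\alpha^+$. So $\rho$ is describable, a contradiction.

Thus $\rho=\tau_\xi$ for some $\xi\le\rho$. Suppose that $\xi<\rho$, and let $B$ witness that $\xi$ is describable. Let $B_1$ be the set of linear orders $W$ for which there are a countable $\omega$-model $\fA$ of $\KP+(V=L)$ and an ordinal $a$ of $\fA$ such that:
\begin{itemize}
\item The predecessors of $a$ are isomorphic to $W$, and $\fA\vDash a\in\Adm$.
\item Some member of $B$ embeds into $\{b\mid\fA\vDash b\in\Adm\cap a\}$.
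\end{itemize}
Then $B_1$ is $\Sigma^1_1$. By Lemma~\ref{lem:facts}\eqref{f:ville}, the well-orderings in $B_1$ are those of order type $\tau_\zeta$ with $\zeta\ge\xi$. So $\rho=\tau_\xi$ is describable, again a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:spectrum}]
If $\xi<\rho$, then $\tau_\xi<\rho$ is describable and collapsing, so $\xi$ is the rank of a finitely axiomatized theory. The ordinal $\tau_\rho=\rho$ is collapsing and not describable, so $\rho$ is not the rank of any $\Pi^1_1$ theory. Finally, $\beta_0<\delta^1_2$ because $L_{\delta^1_2}\prec_{\Sigma_1}L$ \cite[Corollary V.8.3]{Barwise}.
\end{proof}

\begin{corollary}
For each $\eta<\delta^1_2$, there is an interval of order type greater than $\eta$ below $\delta^1_2$ that contains the rank of no $\Pi^1_1$ theory.
\end{corollary}
\begin{proof}
Since $L_{\delta^1_2}\prec_{\Sigma_1}L$, there is $\lambda$ with $\eta<\lambda<\delta^1_2$ such that $L_\lambda$ satisfies $\ZF^-$ and ``every set is countable.'' Let $\mu<\lambda$ bound the describable ordinals below $\lambda$, and let $T$ be $\Pi^1_1$. If $h(T)<\lambda$, then $\rk T\le h(T)\le\mu$. If $h(T)\ge\lambda$, then $\kappa(h(T))\ge\lambda=\tau_\lambda$, so $\rk T\ge\lambda$. The interval $(\mu,\lambda)$ has order type $\lambda$.
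\end{proof}

\section{Ranks for projectively definable theories}

In this section we prove Theorem~\ref{thm:projective}. We use the basis theorem that follows from Kond\^o--Addison uniformization: every nonempty $\Sigma^1_2(Z)$ set of reals has a $\Delta^1_2(Z)$ member \cite[\S4E]{Moschovakis}.

\begin{lemma}\label{lem:relative}
Let $Z$ be a real.
\begin{enumerate}
\item Every $\Pi^1_2(Z)$ theory has rank below $\delta^1_2(Z)$.
\item If $\xi<\delta^1_2(Z)$, then $\tau_\xi$ has a $\Delta^1_2(Z)$ code, and $\xi$ is the rank of a $\Delta^1_2(Z)$ theory.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A coded $\beta$-model satisfies $T$ if and only if every sentence is outside $T$ or true in the model. So the codes for $\beta$-models of $T$ form a $\Sigma^1_2(Z)$ set, and one of them is $\Delta^1_2(Z)$. The sum of the well-orderings in that model shows that $\rk T\le h(T)<\delta^1_2(Z)$.

(2) Let $U$ be a $\Delta^1_2(Z)$ code for $\xi$. A linear order $W$ is a code for $\tau_\xi$ if and only if some countable well-founded model of $\KP+(V=L)$ has an ordinal $a\in\Adm$ such that $a$ is isomorphic to $W$ and $\Adm\cap a$ is isomorphic to $U$. This condition is $\Sigma^1_2(Z)$, so some such $W$ is $\Delta^1_2(Z)$. The theory $S\le_hW$ of Proposition~\ref{prop:realize} has rank $\xi$ by Theorem~\ref{thm:bounds}.
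\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
For $n\ge2$, a real that is $\Delta^1_2$ in a $\Delta^1_n$ real is $\Delta^1_n$. So the first claim follows from Lemma~\ref{lem:relative} by letting $Z$ range over the $\Delta^1_n$ reals. The second claim is the case $Z=\varnothing$.

A $\Sigma^1_2$ theory is recursive in $C$, so its rank is below $\delta^1_2(C)$. Conversely, let $\xi<\delta^1_2(C)$, and let $W$ be a $\Delta^1_2(C)$ code for $\tau_\xi$. Fix a $\Sigma^1_2$ formula $\sigma$ defining $C$, and $\Sigma^1_2$ formulas $\varphi^+$ and $\varphi^-$ defining $W$ and its complement from $C$. Let $T$ consist of $\ATR_0$, the sentences $\sigma(n)$ for $n\in C$, and
\[
\exists X\,\exists Y\,\forall n\,\bigl[(n\in X\leftrightarrow\sigma(n))\land(n\in Y\to\varphi^+(n,X))\land(n\notin Y\to\varphi^-(n,X))\bigr].
\]
This is a $\Sigma^1_2$ set of true sentences. Every $\Sigma^1_2$ statement that holds in a $\beta$-model is true, so the witnesses in any $\beta$-model of $T$ are $X=C$ and $Y=W$. Thus $c(T)>\tau_\xi$, and $\rk T>\xi$ by Theorem~\ref{thm:bounds}.

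Finally, the ordered sum of all $\Delta^1_2$ well-orderings is recursive in $\HJ^C$, which is $\Delta^1_2(C)$. Hence $\delta^1_2<\delta^1_2(C)$.
\end{proof}

\section{Theories whose rank falls short of their height}\label{sec:specific}

We finish with a class of theories for which the lower bound in Theorem~\ref{thm:bounds} is exact. Sentences of set theory are translated into $\mathcal L_2$ by coding sets as well-founded trees. Under this translation, the constructible universe of a $\beta$-model $M$ is $L_{o(M)}$; see \cite[\S\S VII.3--4]{Simpson}.

\begin{theorem}\label{thm:low}
Let $T$ be a theory of the form $\PCA+\{\varphi^L\mid\varphi\in\Phi\}$, where $\Phi$ is a set of sentences of set theory. Then $\tau_{\rk T}=\kappa(h(T))$.
\end{theorem}
\begin{proof}
Let $\alpha=h(T)$ and $\kappa=\kappa(\alpha)$. Then $\alpha$ is a limit of admissibles and $L_\alpha\vDash\Phi$. By Theorem~\ref{thm:bounds}, we may assume that $\kappa<\alpha$, so that $\tau_\kappa=\kappa$, and it suffices to show that $\rk T\le\kappa$. Fix $S<_\beta T$. We show that $h(S)<\kappa$, which gives $\rk S<\kappa$.

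For $\lambda\le\alpha$, let $\mathbb P_\lambda$ be the finite-support product of the collapses $\operatorname{Col}(\omega,\eta)$ for $0<\eta<\lambda$. Call $g\in\prod_{0<\eta<\alpha}\eta^\omega$ \emph{generic} if $g{\upharpoonright}\lambda$ is $\mathbb P_\lambda$-generic over $L_\alpha$ for every $\lambda<\alpha$. The generic points are comeager in this Polish space. For generic $g$, let $N_g$ be the set of reals in $\bigcup_{\lambda<\alpha}L_\alpha[g{\upharpoonright}\lambda]$. By Lemma~\ref{lem:facts}\eqref{f:force}, $N_g$ is closed under hyperjump and $o(N_g)=\alpha$. So $N_g$ is a $\beta$-model of $T$. It therefore contains a coded $\beta$-model of $S$, whose height is below $\alpha$, and the complete theory of that model.

By the Baire category theorem, there are $\lambda,\gamma<\alpha$, a $\mathbb P_\lambda$-name $\dot t\in L_\alpha$, and $p\in\mathbb P_\alpha$ such that the set
\[
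D=\{g\text{ generic}\mid\dot t^{\,g{\upharpoonright}\lambda}\text{ is the theory of a $\beta$-model $M\vDash S$ with }o(M)\le\gamma\}
\]
is dense below $p$. Let
\[
S_1=\{\psi\mid p{\upharpoonright}\lambda\Vdash\psi\in\dot t\}.
\]
Then $S_1\in L_\alpha$. If $\psi\notin S_1$, then some $q\le p{\upharpoonright}\lambda$ in $\mathbb P_\lambda$ forces $\psi\notin\dot t$. Some $g\in D$ extends $p\cup q$, so $\psi\notin S$. Thus $S\subseteq S_1$. Any $g\in D$ extending $p$ shows that $S_1$ has a $\beta$-model and that $h(S_1)\le\gamma$.

By Lemma~\ref{lem:facts}\eqref{f:kappa}, $S_1\in L_\kappa$. Let $B$ be the $\Sigma^1_1(S_1)$ set of linear orders that bound some coded $\omega$-model of $S_1$. Since $\alpha$ is a limit of admissibles, $L_\alpha$ satisfies the $\Sigma_1$ statement
\begin{quote}
for some $\delta$, there is an admissible set that contains $R_\delta(B)$ but contains no rank function for it.
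\end{quote}
Its only parameter is $S_1$, so it holds in $L_\kappa$. Hence $R_\delta(B)$ is ill-founded for some $\delta<\kappa$, and $h(S)\le h(S_1)\le\delta<\kappa$.
\end{proof}

The following example shows that height does not determine rank, even for finitely axiomatized theories. It also shows that the word ``collapsing'' cannot be removed from Theorem~\ref{thm:spectrum}.

\begin{example}
Let $T$ be the finitely axiomatizable theory $\PCA+(\omega_1\text{ exists})^L$. Its height $\alpha$ is the least limit of admissibles with $\kappa(\alpha)<\alpha$, as the models $N_g$ above show. Let $\kappa=\kappa(\alpha)$. By Theorem~\ref{thm:low}, $\rk T=\kappa$.

By Lemma~\ref{lem:facts}\eqref{f:first}, $\alpha$ is collapsing. So Proposition~\ref{prop:finite} gives a finitely axiomatized theory $U$ with $c(U)=h(U)=\alpha$. The theories $T$ and $U$ have the same height, and hence the same recursively axiomatized $<_\beta$-predecessors, yet $\rk T<\rk U$.

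Moreover, $\tau_\kappa=\kappa$ is not describable. Otherwise, by Lemma~\ref{lem:next}, it would be countable in $L_{\kappa^{++}}\subseteq L_\alpha$. So condition (1) of Theorem~\ref{thm:spectrum} holds for $\xi=\kappa$, while condition (3) fails for $\tau_\kappa$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AP} J.~P. Aguilera and F.~Pakhomov, \emph{The $\Pi^1_2$ consequences of a theory}, J. London Math. Soc. \textbf{107} (2023); arXiv:2109.11652.

\bibitem{Barwise} J.~Barwise, \emph{Admissible sets and structures}, Springer, 1975.

\bibitem{Devlin} K.~J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{Friedberg} R.~Friedberg, \emph{A criterion for completeness of degrees of unsolvability}, J. Symbolic Logic \textbf{22} (1957), 159--160.

\bibitem{GM} N.~Greenberg and B.~Monin, \emph{Higher randomness and genericity}, Forum Math. Sigma \textbf{5} (2017).

\bibitem{Groszek} M.~J. Groszek, \emph{Applications of iterated perfect set forcing}, Ann. Pure Appl. Logic \textbf{39} (1988), 19--53.

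\bibitem{JLPW} H.~Jeon, P.~Lutz, F.~Pakhomov, and J.~Walsh, \emph{Ranking theories via encoded $\beta$-models}, arXiv:2503.20470, 2025.

\bibitem{LW} P.~Lutz and J.~Walsh, \emph{Incompleteness and jump hierarchies}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1909.10603.

\bibitem{Moschovakis} Y.~N. Moschovakis, \emph{Descriptive set theory}, 2nd ed., American Mathematical Society, 2009.

\bibitem{Sacks76} G.~E. Sacks, \emph{Countable admissible ordinals and hyperdegrees}, Advances in Math. \textbf{20} (1976), 213--262.

\bibitem{Sacks90} G.~E. Sacks, \emph{Higher recursion theory}, Springer, 1990.

\bibitem{Simpson} S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
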